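\documentclass{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\vspace{0.1cm}\noindent\textbf{#1}\hspace{0.15em}}

\begin{document}
\title{Optimal Relaxation in Concurrent Priority Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $p$ asynchronous processes share a priority queue, and that a removal may return an element other than the minimum. How large must the \emph{rank} of this element be, if operations are to have constant synchronization cost, counting both shared-memory steps and contention? The MultiQueue suggests that the answer is $\Theta(p)$. However, its analyses assume restricted workloads, and they do not exclude a much better data structure.

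We show that the answer is $\Theta(p)$. We give a non-blocking priority queue with constant expected amortized cost, whose average rank is $O(p)$ and whose maximum rank is $O(p\log p)$ in \emph{every} execution, under arbitrary insertions, delays and crashes. Conversely, any randomized implementation with average rank $k$, from arbitrary read-modify-write primitives, has operations of expected cost $\Omega(\log(p/k))$, and has amortized cost $\Omega(\log(p/k)/\log\log(p/k))$. For removals from a prefilled queue of polynomial size, the first bound is tight for all $k\le p^{1-\varepsilon}$: exact removals are possible at cost $O(\log p)$.
\end{abstract}

\section{Introduction}

Concurrent data structures with strict ordering semantics suffer from contention. In the worst case, one operation on a shared counter or queue takes time linear in the number $p$ of processes~\cite{EHS}. Practical priority schedulers therefore relax the semantics, and return an element of small rank in place of the minimum. A leading design is the MultiQueue~\cite{RSD}. It keeps $n=\Theta(p)$ sequential queues, inserts into a random one, and removes from the better of two random ones.

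Alistarh, Kopinsky, Li and Nadiradze~\cite{AKLN} proved that this strategy has expected rank $O(n)$ and expected maximum rank $O(n\log n)$, however long it runs. Their process is sequential, and insertions must not create priority inversions that removals can see. They observed that a single delayed lock holder can destroy the bounds, and asked for guarantees in concurrent executions. Later work handles an oblivious scheduler, with atomic operations on each queue and time-ordered labels~\cite{ABKLN}. Williams and Sanders~\cite{WS} list a general analysis as open.

This leaves two basic questions. First, can any data structure of constant synchronization cost provide these ranks to a real application, such as a shortest-path computation, whose insertions depend on earlier removals? Second, is a rank of order $p$ necessary? The tightness results of~\cite{AKLN} concern only the two-choice process, and the bounds of~\cite{EHS} concern the worst case of exact objects.

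\paragraph{Contribution.}
We answer both questions. The \emph{cost} of an operation is the number of its shared-memory steps plus the number of \emph{stalls} caused by updates pending on the cells it accesses.

Our upper bound (Theorem~\ref{thm:upper}) is a new data structure, the \emph{DiffusionQueue}, which uses reads and compare-and-swap (CAS). It has the two rank bounds of~\cite{AKLN}, namely $O(p)$ on average and $O(p\log p)$ at worst, with no assumption on the labels or the schedule. These bounds hold for every outcome of the coins. Randomness is used only to spread out memory accesses, which gives $O(1)$ expected amortized cost. The expected amortized local work is polylogarithmic.

Our lower bound (Theorem~\ref{thm:lower}) applies to every randomized implementation, with unbounded memory and arbitrary single-cell primitives. If each operation has expected cost at most $T$, then the average rank is at least $p/2^{O(T)}$. For amortized cost $T\ge2$, it is at least $p/T^{O(T)}$. This holds against an oblivious adversary, even when all elements are inserted in advance. Thus \emph{the optimal average rank at constant amortized cost is $\Theta(p)$}.

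Finally, the logarithmic cost bound cannot be improved (Theorem~\ref{thm:exact}). In executions of polynomial length, exact removals from a prefilled queue can be performed wait-free at expected cost $O(\log p)$. On this workload, relaxing to rank $p^{1-\varepsilon}$ saves at most a constant factor.

\paragraph{Technical Overview.}
We place the queues on the vertices of an expander. Each operation advances one queue by one \emph{round}: it collects packets left by the neighbors, performs its insertion or removal, and deals the smallest elements out to the neighbors like playing cards. A single CAS commits all of this, so a delayed process never holds elements or locks.

Fix a label $z$ and count the elements below $z$ in each queue. Dealing makes these counts follow a diffusion process with bounded noise, for all $z$ at once. Expansion keeps the counts near their mean. Hence few queues can lack an element below $z$ when the system holds many such elements. The argument is deterministic, so it does not matter how the labels were chosen. Expansion also keeps the round numbers of the queues close together, which transfers the bounds from rounds to real time.

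For the lower bound, processes run one at a time, and each is frozen before every step with a fixed probability. To keep ranks small, processes must often modify cells that a later process would read. Each such update may be frozen, and then it causes a stall. An implementation can escape frozen processes by redirecting later accesses to fresh cells, but the redirection is itself an update, to a cell earlier on the access path. A bounded submartingale shows that a path of cost $\ell$ can absorb only $2^{O(\ell)}$ updates in expectation.

\section{Related Work}

\paragraph{Relaxed Priority Queues.}
Distributing elements over many queues goes back to Karp and Zhang~\cite{KZ}, in a synchronous model. Walzer and Williams~\cite{WW} determined the exact long-run rank distribution of the sequential MultiQueue when only removals occur. The closest concurrent result is~\cite{ABKLN}, described above. The SprayList~\cite{Spray} has rank $O(p\log^3p)$ with high probability, under assumptions on the execution. The $k$-LSM~\cite{kLSM} has a deterministic rank bound, but passes elements through a component shared by all processes. We know of no earlier structure combining constant cost with rank $O(p)$ in unrestricted executions.

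\paragraph{Contention.}
Stalls were introduced by Dwork, Herlihy and Waarts~\cite{DHW}. Linear worst-case lower bounds for exact objects appear in~\cite{HSW,EHS}. Our lower bound shares with~\cite{EHS} the idea of leaving processes poised along the access path of an operation. Our adversary, however, knows neither the path nor the pending steps. Jayanti~\cite{Jay} proved a randomized $\Omega(\log p)$ bound for exact objects built from specific primitives. Bender et al.~\cite{Bender} obtain registers and CAS with $O(\log p)$ latency under a roughly synchronous stochastic scheduler, and a lower bound that weakens as space grows. Our model is fully asynchronous, and our lower bound allows unlimited space.

\paragraph{Load Balancing.}
We follow Rabani, Sinclair and Wanka~\cite{RSW} in treating discrete diffusion as a linear process with rounding errors. Diffusion with arrivals and departures was studied in~\cite{BFM}. Dealing sorted sequences is familiar from Columnsort~\cite{Lei}. Our rounds follow the rule of Awerbuch's $\alpha$-synchronizer~\cite{Awe}, and our packet sizes follow a binary-counter schedule, as in~\cite{BS}. The sources of the ideas in Theorem~\ref{thm:exact} are given in the Appendix.

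\section{Process Definition}

\paragraph{Model.}
There are $p$ asynchronous processes, any of which may stop forever. A \emph{step} applies an atomic primitive to one shared cell, and every step other than a read is an \emph{update}. As in~\cite{EHS}, cells have unbounded size and local computation is not charged. We bound the local work of the DiffusionQueue separately.

A process flips its coins between steps, so a process in the middle of an operation has a well-defined \emph{pending} step. An operation is \emph{stalled} by each update of another process that is pending on a cell at a moment when the operation accesses that cell. In other words, we charge as if memory served those updates first. The \emph{cost} of an operation is its number of steps plus the number of distinct updates that stall it.

An adversary invokes operations and schedules steps. An \emph{adaptive} adversary sees all responses and the contents of shared memory at all times, but not the local states or coins of the processes. An \emph{oblivious} adversary fixes its instructions in advance. Each instruction invokes an operation, grants a step to a process (if it has one pending), or runs an operation alone until it returns. We prove cost upper bounds against adaptive adversaries, and lower bounds against oblivious ones.

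\paragraph{Rank.}
Elements have distinct labels. Each finite execution must have a \emph{linearization}: an order of all completed and some pending operations, consistent with real time, in which every removal either deletes and returns a present element or returns $\bot$. The \emph{rank} of a removal is one plus the number of present elements smaller than its output. As in~\cite{WS}, we treat $\bot$ as $+\infty$.

\begin{definition}
Let $k,T\ge1$. An implementation has \emph{average rank} $k$ if, for every $m\ge p$ and every adversary invoking at most $m$ operations, the expected sum of ranks is at most $km$. It has \emph{amortized cost} $T$ if, under the same conditions, the expected total cost is at most $Tm$. It has \emph{individual cost} $T$ if every operation has expected cost at most $T$.
\end{definition}

\paragraph{The DiffusionQueue.}
We need the following standard expanders. A fixed power of the Margulis--Gabber--Galil graph on $\lceil\sqrt{2p}\,\rceil^2$ vertices will do~\cite[Section~8]{HLW}.

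\begin{fact}
There is a constant $d$ such that, for every $p$, some $d$-regular multigraph on $n\in[2p,8p]$ vertices has a symmetric transition matrix $P$ with $\|Py\|_2\le\frac12\|y\|_2$ for all vectors $y$ of mean zero.
\end{fact}

Each vertex has $d$ outgoing and $d$ incoming arcs. Let $2^{\nu(r)}$ be the largest power of two dividing $r$, and set
\[
D=d+2,\qquad L=4+\lceil\log_2n\rceil,\qquad B_r=16DL\cdot2^{\nu(r)}.
\]
Each vertex $v$ has one cell. It holds a record consisting of a \emph{height} $h(v)$, a set of \emph{kept} elements, and one \emph{packet} per outgoing arc for each of the rounds $h(v)$ and $h(v)-1$. Initially all heights are zero and all sets are empty. An operation repeats the following \emph{attempt} until it succeeds.

\begin{enumerate}
\item Pick $v$ uniformly at random. Read its cell, and let $r-1$ be its height. Read the cells of its $d$ neighbors.
\item If some neighbor's height is outside $\{r-1,r\}$, perform one dummy read and fail.
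\item Form the \emph{pool} $X_{v,r}$, consisting of the kept elements of $v$ and the round-$(r-1)$ packets on the arcs into $v$.
\item Apply the operation to a local copy of the pool. An insertion adds its element. A removal takes the minimum, or $\bot$ if the pool is empty.
\item Take the $B_r$ smallest elements of the result, or all of them if there are fewer. Deal them in increasing order, cyclically, into the $d$ outgoing packets of round $r$. Keep the rest.
\item CAS the cell of $v$ from the record read to the new record, of height $r$. The attempt succeeds if the CAS does.
\end{enumerate}

A successful attempt \emph{fills slot} $(v,r)$. Heights never decrease, so step~2 ensures that adjacent heights always differ by at most one. We linearize operations at their successful CAS. From its insertion onward, an element passes through one pool per round until it is removed, and each of these slots is filled after the previous one. The linearization is therefore valid.

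An attempt that picks a vertex of minimum height either succeeds or is beaten by another successful attempt. Hence, with probability one, operations keep completing as long as some process keeps taking steps.

\section{Analysis of the Concurrent Process}

This section proves our upper bound.

\begin{theorem}\label{thm:upper}
The DiffusionQueue has average rank $O(p)$ and amortized cost $O(1)$. More precisely:
\begin{enumerate}
\item[(i)] In every execution, each removal has rank $O(p\log p)$, and the removals among any $n$ or fewer consecutive operations of the linearization have total rank $O(p^2)$.
\item[(ii)] Against any adaptive adversary invoking at most $m\ge p$ operations, the expected total cost is $O(m)$. The expected number of elements moved into or out of packets, over all attempts, is $O(m\log p\log m)$.
\end{enumerate}
\end{theorem}

If sets are stored as persistent balanced search trees, then each move takes $O(\log m)$ local time, and a cell need only hold a pointer to immutable data.

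\paragraph{Proof Strategy.}
We first study the pools round by round, ignoring real time (Section~\ref{sec:diff}). We then compare a round with the actual state of the queue, which gives part~(i) (Sections~\ref{sec:max} and~\ref{sec:avg}). Part~(ii) depends only on the heights (Section~\ref{sec:cost}).

\subsection{Analysis of the Diffusion Process}\label{sec:diff}

\paragraph{Notation.}
Fix a finite execution. Fill all its remaining slots with empty operations, which deal as usual, so that $X_{v,r}$ is defined for all $v$ and all $r\ge1$. The pools of round $r$ partition the set $Z_r$ of elements that were inserted, and not removed, in rounds before $r$.

Fix a threshold $z$, possibly $+\infty$. Let $x_r(v)$ be the number of elements of $X_{v,r}$ smaller than $z$. Let $\mu_r$ be the mean of $x_r$, and let $y_r=x_r-\mu_r\mathbf1$. For $r\le1$ we have, or define, $x_r=0$.

\begin{lemma}\label{lem:step}
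For every $r$ we have $|\mu_{r+1}-\mu_r|\le1$ and
\[
y_{r+1}=W_ry_r+f_r,
\]
where $W_r$ is symmetric and doubly stochastic, $f_r$ has mean zero, and $\|f_r\|_\infty\le D$. Moreover, $W_r=P$ if $r\le0$ or if $\max_vx_r(v)+1\le B_r$.
\end{lemma}

\begin{proof}
For $r\le0$ take $W_r=P$ and $f_r=0$. For $r\ge1$, let $x'$ be the vector of counts after step~4, so that $\|x'-x_r\|_\infty\le1$. Dealing preserves the total count, which gives the first claim.

Let $g(a)=\min(a,B_r)$. Vertex $u$ deals $g(x'(u))$ elements below $z$, and it deals these first. The number of them in each of its packets is therefore within $1$ of $g(x'(u))/d$. Hence
\[
x_{r+1}(v)=x'(v)+\sum_uP_{uv}\bigl(g(x'(u))-g(x'(v))\bigr)+\rho(v),\qquad|\rho(v)|\le d.
\]
Write $g(x'(u))-g(x'(v))=\gamma_{uv}(x'(u)-x'(v))$, taking $\gamma_{uv}=1$ if $x'(u)=x'(v)$. Then $\gamma_{uv}=\gamma_{vu}\in[0,1]$. Let $W_r$ have off-diagonal entries $\gamma_{uv}P_{uv}$ and row sums $1$. It is symmetric and doubly stochastic, and it equals $P$ when $\max x'\le B_r$.

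We obtain $x_{r+1}=W_rx_r+e$, where $e=W_r(x'-x_r)+\rho$ satisfies $\|e\|_\infty\le d+1$. The mean of $e$ is $\mu_{r+1}-\mu_r$. Subtracting it from $e$ gives $f_r$.
\end{proof}

Most rounds deal only $O(\log n)$ elements per vertex, and may do nothing to balance large counts. The next lemma shows that large deals occur often enough.

\begin{lemma}\label{lem:inf}
For every $r$ we have $\|y_r\|_\infty\le\max(\mu_r/2,\,2DL)$. If $\mu_r\le2DL$, then also $W_t=P$ for $r-L\le t<r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r\le1$ being trivial. Let $s$ be the largest power of two with $s\le\max(1,\mu_r/(4DL))$. Then
\[
\mu_r\le8DLs\qquad\text{and}\qquad2DLs\le\max(\mu_r/2,\,2DL).
\]
Consider the rounds $t$ with $r-Ls\le t<r$. Each has $\mu_t\le\mu_r+Ls\le9DLs$. By induction, $\|y_t\|_\infty\le4.5DLs$, and so $\max_vx_t(v)+1\le16DLs$. Exactly $L$ of these rounds are divisible by $s$, and Lemma~\ref{lem:step} gives $W_t=P$ in each of them. If $\mu_r\le2DL$ then $s=1$, which proves the second claim.

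Every $W_t$ preserves mean zero, and increases neither the $\ell_2$ norm nor the $\ell_\infty$ norm. Unrolling the recurrence over these $Ls$ rounds gives
\[
\|y_r\|_\infty\le2^{-L}\|y_{r-Ls}\|_2+DLs\le2^{-L}\sqrt n\cdot4.5DLs+DLs\le2DLs.\qedhere
\]
\end{proof}

When the mean is small, most vertices are much closer to it than this bound suggests.

\begin{lemma}\label{lem:four}
If $\mu_r\le2DL$, then $\|y_r\|_4\le6Dn^{1/4}$.
\end{lemma}

\begin{proof}
For any vector $w$ of mean zero,
\[
\|P^iw\|_4^4\le\|P^iw\|_\infty^2\,\|P^iw\|_2^2\le4^{-i}n\|w\|_\infty^4.
\]
By Lemma~\ref{lem:inf}, $y_r=P^Ly_{r-L}+\sum_{i=0}^{L-1}P^if_{r-1-i}$. Since $\mu_{r-L}\le3DL$, the same lemma gives $\|y_{r-L}\|_\infty\le2DL$. As $L2^{-L/2}\le1$, we conclude that
\[
\|y_r\|_4\le Dn^{1/4}\Bigl(2L\,2^{-L/2}+\sum_{i\ge0}2^{-i/2}\Bigr)\le6Dn^{1/4}.\qedhere
\]
\end{proof}

These lemmas hold for all thresholds, so we may choose $z$ after seeing the execution. Let $a(v,r)$ be the number of elements of $Z_r$ smaller than $\min X_{v,r}$, where $\min\emptyset=+\infty$.

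\begin{lemma}\label{lem:round}
Every slot has $a(v,r)\le2DLn$. The sum of $a(v,r)$ over any $i$ slots of one round is at most $8Dn^2(i/n)^{3/4}$.
\end{lemma}

\begin{proof}
List the vertices by decreasing pool minimum, and let $a_1\ge\dots\ge a_n$ be their values of $a(\cdot,r)$. Take $z$ to be the pool minimum of the $j$th vertex. Then $\mu_r=a_j/n$, and the first $j$ vertices have $x_r(v)=0$, that is, $y_r(v)=-\mu_r$.

Lemma~\ref{lem:inf} now forces $\mu_r\le2DL$, which is the first claim. Lemma~\ref{lem:four} gives $j\mu_r^4\le(6D)^4n$, or $a_j\le6Dn(n/j)^{1/4}$. The second claim follows from $\sum_{j\le i}j^{-1/4}\le\frac43i^{3/4}$.
\end{proof}

\subsection{Guarantees on Max Rank}\label{sec:max}

Let $h_t$ be the vector of heights after $t$ operations have been linearized. Its mean is $t/n$.

\begin{lemma}\label{lem:real}
If operation $t+1$ is a removal that fills slot $(v,r)$, then its rank is at most
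\[
1+a(v,r)+\sum_u|h_t(u)-h_t(v)|.
\]
\end{lemma}

\begin{proof}
The removal returns $\min X_{v,r}$, and $a(v,r)$ elements of $Z_r$ are smaller. Consider an element that is present after operation $t$ but is not in $Z_r$. Either it was inserted in an already filled slot of round at least $r$, or it is removed in a still unfilled slot of round less than $r$. Since $h_t(v)=r-1$, there are $\sum_u|h_t(u)-h_t(v)|$ such slots, and each accounts for at most one element.
\end{proof}

We have $|(P^L)_{uv}-1/n|\le2^{-L}<1/n$, so the graph has diameter at most $L$. Hence any two heights differ by at most $L$. By Lemmas~\ref{lem:round} and~\ref{lem:real}, every rank is at most $1+(2D+1)Ln=O(p\log p)$.

\subsection{Guarantees on Average Rank}\label{sec:avg}

No schedule can move more than a few heights far from their mean.

\begin{lemma}\label{lem:height}
For every $t$, we have $\sum_v(h_t(v)-t/n)^2\le n$.
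\end{lemma}

\begin{proof}
Let $w=h_t-(t/n)\mathbf1$. Adjacent heights differ by at most one, so
\[
\tfrac12\|w\|_2^2\le\langle w,(I-P)w\rangle=\tfrac12\sum_{u,v}P_{uv}\bigl(h_t(u)-h_t(v)\bigr)^2\le\tfrac n2.\qedhere
\]
\end{proof}

By Cauchy--Schwarz, $\sum_u|h_t(u)-t/n|\le n$. The bound of Lemma~\ref{lem:real} is thus at most
\begin{equation}\label{eq:rank}
(1+n)+n\,|h_t(v)-t/n|+a(v,r).
\end{equation}
We sum this over operations $t_0+1,\dots,t_1$, where $t_1-t_0\le n$. The first term contributes $O(n^2)$. Put $c=t_0/n$ and
\[
b(v)=\max\bigl(|h_{t_0}(v)-c|,\,|h_{t_1}(v)-c|\bigr).
\]
Lemma~\ref{lem:height} and $|t_1/n-c|\le1$ give $\sum_vb(v)^2\le n+2n=3n$.

At most $2b(v)$ of our operations take place at $v$, and each of them has $|h_t(v)-t/n|\le b(v)+1$. The second term of~\eqref{eq:rank} therefore contributes at most $n(2\sum_vb(v)^2+n)\le7n^2$.

If one of our operations fills $(v,r)$, then $b(v)\ge|r-c|$. Hence at most $n\min(1,3/(r-c)^2)$ of them belong to round $r$. By Lemma~\ref{lem:round}, the third term contributes at most
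\[
8Dn^2\sum_{r\in\mathbb Z}\min\Bigl(1,\frac3{(r-c)^2}\Bigr)^{3/4}=O(n^2).
\]
This proves part~(i) of Theorem~\ref{thm:upper}.

\subsection{Guarantees on Cost}\label{sec:cost}

Every attempt has exactly $d+2$ steps, and only the last can be an update. We strengthen the adversary by revealing the vertex of each attempt when that attempt ends. Conditioned on its view, the vertices of the unfinished attempts are still independent and uniform, because they have affected nothing it sees. If the adversary halts, we extend the execution forever, first completing its operations and then invoking new ones.

\paragraph{Steps.}
Call an attempt \emph{short} if at most $n$ other attempts end during it. Each attempt ends during at most $p$ others. So, among the first $N$ attempts to end, at most $Np/n\le N/2$ are not short. Let $v_1,v_2,\dots$ be the vertices of the short attempts, in the order in which they end. Whether an attempt is short is known before its vertex is revealed, so these vertices are independent and uniform.

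Let $\tau(v,r)$ be the least $i$ such that slot $(v,r)$ is filled once the $i$th short attempt has ended, and let $\tau(v,0)=0$.

\begin{lemma}\label{lem:time}
For every $v$ and every $R\ge1$, we have $\E[\tau(v,R)]=O(nR)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the maximum of $\tau(u,r-1)$ over $u=v$ and the neighbors $u$ of $v$. Let $i$ be the first index greater than $\sigma+n$ with $v_i=v$. The $i$th short attempt begins after the $\sigma$th has ended, since otherwise more than $n$ attempts would end during it. All heights it reads are therefore at least $r-1$. It fills $(v,r)$ unless another attempt does so first, and so $\tau(v,r)\le i$.

Consider a sequence $u_1,\dots,u_R=v$ whose consecutive terms are equal or adjacent. Put $I_0=0$, and let $I_j$ be the first index greater than $I_{j-1}+n$ at which $u_j$ is chosen. By induction, $\tau(v,R)$ is at most the maximum of $I_R$ over the at most $(d+1)^R$ such sequences.

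For a fixed sequence, $I_R-nR$ is a sum of $R$ independent geometric variables of mean $n$. Each such variable $G$ has $\E[e^{G/(2n)}]=(ne^{-1/(2n)}-n+1)^{-1}\le2$. Bounding the maximum of the exponentials by their sum and applying Jensen's inequality gives
\[
\E[\tau(v,R)]\le nR+2n\ln\bigl((d+1)^R2^R\bigr).\qedhere
\]
\end{proof}

Take $R=\lceil2m/n\rceil$ and $\tau^*=\frac2n\sum_v\tau(v,R)$. At least half of the vertices have $\tau(v,R)\le\tau^*$. So $m$ slots are filled within $\tau^*$ short attempts, and hence within $2\tau^*$ attempts. By then the original execution is over. It thus has at most $(d+2)(2\tau^*+p)$ steps, which is $O(m)$ in expectation.

\paragraph{Stalls.}
Condition on the adversary's view when it schedules a step, and on the cell that this step accesses. Any other process has a CAS pending on that cell with probability at most $1/n$. Each step therefore incurs at most $p/n\le1/2$ stalls in conditional expectation, and the expected total is $O(m)$.

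\paragraph{Moves.}
An attempt that passes step~2 for slot $(v,r)$ moves $O(B_r+B_{r-1})$ elements, where $B_0=0$. Since $\sum_{r\le h}2^{\nu(r)}\le h(1+\log_2h)$, these bounds sum to $O(mL\log m)$ over the slots filled by the adversary's operations. An attempt that passes step~2 and then fails is unfinished at the moment its slot is filled. At that moment, the conditional expected number of unfinished attempts with the same vertex is at most $p/n\le1/2$. Failed attempts thus increase the bound by a constant factor. This completes the proof of Theorem~\ref{thm:upper}.

\section{A Lower Bound for All Implementations}

\begin{theorem}\label{thm:lower}
Consider a randomized implementation for $p\ge4$ processes, from arbitrary single-cell primitives, with average rank $k$ against oblivious adversaries.
\begin{enumerate}
\item[(i)] If it has individual cost $T$ against oblivious adversaries, then $p/k\le2^{O(T)}$.
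\item[(ii)] If it has amortized cost $T$ against oblivious adversaries, then $p/k\le(2T)^{O(T)}$.
\end{enumerate}
This holds even if the labels $1,\dots,p$ are first inserted sequentially, and each process then performs at most one removal.
\end{theorem}

Together with Theorem~\ref{thm:upper}, this gives our main conclusion.

\begin{corollary}
For every sufficiently large constant $T$, the smallest average rank achievable at amortized cost $T$ is $\Theta(p)$.
\end{corollary}

\paragraph{The Freezing Process.}
Fix $\theta\in(0,1/2]$ and an integer $\ell\ge1$, and let $N=\lfloor p/4\rfloor\ge p/8$. After the insertions, the adversary runs $2N$ \emph{phases}. A process is \emph{waiting} if it has not yet been chosen for a phase. In phase $s$, a uniformly random waiting process $i_s$ invokes a removal and runs alone. Before each of its steps there is an independent \emph{trial}, which freezes the process forever with probability $\theta$. All these choices can be made in advance, so this is a mixture of oblivious adversaries. It invokes at most $2p$ operations.

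We imagine that all coins of the implementation are drawn at the start. The \emph{probe} of a waiting process is the run it would perform if it now invoked a removal and ran alone. Let $a_1,a_2,\dots$ be the distinct cells of the probe, in order of first access. Let $c_j$ be the number of frozen processes with an update pending on $a_j$.

The process is \emph{cheap} if the length of its probe plus $\sum_jc_j$ is at most $\ell$. A trial \emph{hits} the process if the step it precedes is an update of some $a_j$. Only a hit can change the probe or the numbers $c_j$.

\subsection{Bounding the Number of Hits}

\begin{lemma}\label{lem:hits}
For each process, the expected number of trials that hit it while it is waiting and cheap is at most $H=2(4/\theta)^\ell$.
\end{lemma}

\begin{proof}
Let $\eta=\theta/4$. As long as the process is waiting, define the potential
\[
V=\sum_{j\ge1}\eta^{j-1}\,2^{-(c_1+\dots+c_{j-1})}\bigl(1-2^{-c_j}\bigr).
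\]
Without the factors $\eta^{j-1}$ the sum telescopes, so $0\le V\le1$, even for an infinite probe.

Consider a hit on $a_j$, and put $\omega=\eta^{j-1}2^{-(c_1+\dots+c_j)}$. Then
\[
V=A-\omega(1-\eta V'),
\]
where $A$ depends only on $c_1,\dots,c_{j-1}$, and $V'\in[0,1]$ is the potential of the sequence $c_{j+1},c_{j+2},\dots$.

If the trial freezes the running process, then memory is unchanged and $c_j$ grows by one. This halves $\omega$, so $V$ grows by at least $\omega(1-\eta)/2$.

Otherwise the update is executed. The probe is unchanged until it first accesses $a_j$, so $a_1,\dots,a_j$ and $c_1,\dots,c_j$ stay the same. Only $V'$ can change, and $V$ drops by at most $\eta\omega$.

The expected change in $V$ is therefore at least
\[
\theta\omega(1-\eta)/2-\eta\omega=\eta\omega(1-2\eta)\ge\eta\omega/2.
\]
Thus $V$ is a submartingale. If the process is cheap, then $j+c_1+\dots+c_j\le\ell$, and the expected gain is at least $\eta^\ell/2=1/H$. The total expected gain is at most $1$, which proves the lemma.
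\end{proof}

\subsection{From Few Hits to Large Rank}

A process that is not hit returns what it would have returned earlier. Since processes arrive in random order, this creates many inversions. Let $\varepsilon_s$ be the probability that $i_s$ is not cheap just before phase $s$, and let $q=(1-\theta)^\ell$.

\begin{lemma}\label{lem:inv}
If $\sum_{s\le N}\varepsilon_s\le N/4$, then $p/k\le2^{15}H/q^4$.
\end{lemma}

\begin{proof}
Let $w=\lfloor Nq^2/(16H)\rfloor\le N$, and consider pairs $(s,t)$ with $s\le N$ and $s<t\le s+w$. Let $o_s(i)$ be the output of the probe of $i$ just before phase $s$. Define three events:
\begin{itemize}
\item $E_{s,t}$: both $i_s$ and $i_t$ are cheap just before phase $s$, and $o_s(i_t)\le o_s(i_s)$.
\item $G_{s,t}$: the adversary grants at least $\ell$ steps in each of the phases $s$ and $t$.
\item $F_{s,t}$: process $i_t$ is cheap just before phase $s$, and is hit in one of the phases $s,\dots,t-1$.
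\end{itemize}
Given the implementation's coins and the first $s-1$ phases, the pair $(i_s,i_t)$ is exchangeable. Hence $\Pr[E_{s,t}]\ge\frac12(1-2\varepsilon_s)$. The event $G_{s,t}$ is independent of $E_{s,t}$ and has probability $q^2$. So
\[
\sum_{s,t}\Pr[E_{s,t}\cap G_{s,t}]\ge Nwq^2/4.
\]

On $F_{s,t}$, process $i_t$ is still cheap at the first of these hits. Given the first $t-1$ phases, $i_t$ is uniform among at least $p/2$ waiting processes. Thus $\Pr[F_{s,t}]$ is at most $2/p$ times the expected number of hits on cheap waiting processes in phases $s,\dots,s+w-1$, summed over all processes. Each phase is counted for at most $w^2$ pairs $(s,t)$. By Lemma~\ref{lem:hits},
\[
\sum_{s,t}\Pr[F_{s,t}]\le2w^2H\le Nwq^2/8.
\]

Call $(s,t)$ \emph{inverted} if $E_{s,t}$ and $G_{s,t}$ hold and $F_{s,t}$ does not. The expected number of inverted pairs is at least $Nwq^2/8$. For an inverted pair, both removals complete, and they return $o_s(i_s)$ and $o_s(i_t)$.

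We claim that, in any linearization, the rank of the removal of phase $s$ is at least the number of inverted pairs $(s,t)$. If it returns $\bot$, its rank exceeds $p-2N\ge w$. Otherwise, each such $t$ returns a different smaller element. Phase $t$ begins after phase $s$ ends, so these elements are present when the removal of phase $s$ is linearized. This proves the claim.

It follows that $2pk\ge Nwq^2/8$, and so $k\ge wq^2/128$. Since also $k\ge1$,
\[
2k\ge\frac{(w+1)q^2}{128}\ge\frac{Nq^4}{2^{11}H}\ge\frac{pq^4}{2^{14}H}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), take $\theta=1/2$ and $\ell=\lceil4T\rceil$. Consider the adversary that follows ours for $s-1$ phases and then runs $i_s$ to completion. The cost of this removal exceeds $\ell$ exactly when $i_s$ is not cheap. Markov's inequality gives $\varepsilon_s\le1/4$, and Lemma~\ref{lem:inv} gives $p/k\le2^{7\ell+16}$.

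For (ii), take $\ell=\lceil200T\rceil$ and $\theta=1/(\ell+2)$. If $i_s$ is not cheap, it incurs cost more than $\ell$ within its first $\ell+1$ steps. It is granted that many steps, independently, with probability $(1-\theta)^{\ell+1}\ge1/e$. Hence
\[
\frac\ell e\sum_{s\le N}\varepsilon_s\le2pT\le16NT,
\]
which implies the hypothesis of Lemma~\ref{lem:inv}. Since $q\ge1/e$, we get $p/k\le2^{16}e^4(4\ell+8)^\ell$.
\end{proof}

\section{Discussion and Future Work}

\paragraph{Tightness.}
Given the linear worst-case bounds for exact objects~\cite{HSW,EHS}, one might expect the cost to grow polynomially in $p/k$. The next theorem, proved in the Appendix, shows that it does not.

\begin{theorem}\label{thm:exact}
Let $M\ge p$. For executions with at most $M$ operations, there are randomized wait-free linearizable implementations, from reads and CAS, of
\begin{enumerate}
\item[(i)] fetch-and-increment, with cost $O(\log M)$;
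\item[(ii)] an exact priority queue, with cost $O(\log p\log M)$.
\end{enumerate}
These bounds hold for the expected maximum cost over all operations, against any adaptive adversary.
\end{theorem}

In a prefilled queue, the removal that draws the value $j$ from a fetch-and-increment object can return the $j$th smallest label. So, for prefilled executions of polynomial length and any fixed $\varepsilon>0$, the optimal individual cost is $\Theta(\log p)$ for every $1\le k\le p^{1-\varepsilon}$. Theorem~\ref{thm:exact} makes full use of large cells and free local computation. Its purpose is to show that the lower bound is tight in its own model.

\paragraph{Relation to the MultiQueue.}
Theorem~\ref{thm:upper} concerns a new data structure, and does not analyze the original two-choice rule under general insertions. Because its rank bounds hold in each execution, it needs no condition such as distributional linearizability~\cite{AKLN,ABKLN}. Its constants are large, and we have not evaluated it experimentally. Its cost bound is amortized, so a slow process can starve. A removal may return $\bot$ from a nonempty queue, though only when $O(p\log p)$ elements are present.

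\paragraph{Future Work.}
The exact trade-off for $k=p^{1-o(1)}$ remains open, as does the gap between $\log p$ and $\log^2p$ for exact queues with concurrent insertions. We also do not know whether the maximum rank $O(p\log p)$ is optimal at constant cost, or whether the DiffusionQueue can be made wait-free with constant individual cost.

\appendix
\section{Proof of Theorem~\ref{thm:exact}}

The construction uses four known ideas: doubling the probability of a write~\cite{Asp,Bender}, routing processes through a sorting network~\cite{Ren}, a tree that records a maximum~\cite{AAC}, and refreshing twice~\cite{ADT}. We add a contention bound for whole trees of cells, and a routing rule that makes the outputs of the network linearizable.

\subsection{Writing with Low Contention}

Consider a forest of initially empty cells, each with at most two children. A \emph{climb} starts at a cell with a value $x$ and a \emph{rate} $\rho\le1$ that is a power of two. In each step, with probability $\rho$ it applies CAS$(\text{empty},x)$ to its current cell, and otherwise it reads that cell. If it reads an empty cell, it doubles $\rho$ and stays. In all other cases the cell is now full. The climb then divides $\rho$ by $4$ and moves to the parent, or stops if it is at a root.

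The rate never exceeds $1$. A climb over $h$ cells with initial rate $\rho_0$ therefore takes at most $3h+\log_2(1/\rho_0)$ steps.

\begin{lemma}\label{lem:climb}
Suppose that the initial rates of the climbs starting at any one cell sum to at most $1$. For a fixed set $U$ of cells, let $Y_U$ be the number of CAS steps ever applied to $U$. Then $\E[(5/4)^{Y_U}]\le5^{|U|}$ against any adaptive adversary.
\end{lemma}

\begin{proof}
Define weights $\alpha_v=\frac14\mathbf1[v\in U]+\frac14\alpha_{\mathrm{parent}(v)}$, omitting the second term at a root. Then $\alpha_v\le1/3$ and $\sum_v\alpha_v\le|U|/2$. Let $\beta_v=5/4$ for $v\in U$, and $\beta_v=1$ otherwise.

Let $\Lambda_v$ be the total rate of the climbs now at $v$, plus one, minus the initial rates of the climbs that have started at $v$. Thus $\Lambda_v\ge0$, and starting a climb does not change it. With $Y_U$ counting the steps taken so far, define
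\[
\Gamma=(5/4)^{Y_U}\exp\Bigl(\sum_v\alpha_v\Lambda_v\Bigr)\prod_{v\text{ empty}}\frac{\beta_v}{1-\alpha_v}.
\]
The adversary schedules a step without seeing its coin. A step of rate $\rho$ at an empty cell $v$ multiplies $\Gamma$, in expectation, by at most
\[
(1-\rho)e^{\alpha_v\rho}+\rho(1-\alpha_v)\le1,
\]
since $(1-\rho)e^{\alpha_v\rho}\le(1-\rho)/(1-\alpha_v\rho)\le1-\rho+\alpha_v\rho$. At a full cell of $U$, the expected factor is $(1+\rho/4)e^{-\rho/4}\le1$. At any other full cell, the factor is $1$.

So $\Gamma$ is a supermartingale, and $\Gamma\ge(5/4)^{Y_U}$. As $1/(1-\alpha_v)\le e^{3\alpha_v/2}$, its initial value is at most $(\frac54e^{5/4})^{|U|}\le5^{|U|}$.
\end{proof}

\paragraph{Logs.}
A \emph{log} is an array $A[0..2M]$ of one-cell trees. Initially $A[0]$ holds the empty set, and the other cells are empty. The full cells will always form a prefix. A \emph{search} uses binary search to find a full cell $A[j]$ whose successor was seen empty or does not exist. Thus $j$ is at least the last index that was full when the search began. The cells it reads are determined by $j$.

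To \emph{refresh} the log, a process searches for $j$, then obtains a set $S$ from a specified source, and then climbs at $A[j+1]$ with value $A[j]\cup S$ and rate $2^{-\lceil\log_2p\rceil}$. The sets in the log form a chain under inclusion. A process climbs at each cell of the log at most once, so the hypothesis of Lemma~\ref{lem:climb} holds. Each operation will refresh a log at most twice, so the array is long enough.

Suppose that $j_0$ is the last full index at time $t$, and that a process then performs two refreshes. Afterwards $A[j_0+2]$ is full. Its writer found $A[j_0+1]$ full before consulting the source. Hence
\begin{equation}\label{eq:refresh}
\text{the log now contains a set obtained from the source entirely after time $t$.}
\end{equation}

\subsection{Fetch-and-Increment}

Name each operation by its process and sequence number. Take a sorting network of depth $O(\log M)$~\cite{AKS} with one input for each of the $pM$ possible names. For a wire $w$ and a set $S$ of names, let $\phi_w(S)$ be the bit on $w$ when exactly the inputs in $S$ are $1$. Each $\phi_w$ is monotone, and each comparator has an OR output and an AND output. Number the outputs of the network so that output $j$ is $1$ exactly when $|S|\ge j$.

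We use one log, one cell per comparator, and a balanced binary tree of cells whose leaves, from left to right, are the outputs. Operation $\tau$ proceeds as follows.

\begin{enumerate}
\item Search the log, obtaining a set $K_\tau$. Put $S_\tau=K_\tau\cup\{\tau\}$.
\item Traverse the network from input $\tau$. At a comparator whose other input is $b$, propose the OR output if $\phi_b(K_\tau)=0$, and the AND output otherwise. Try to CAS the proposal and $S_\tau$ into the comparator's initially empty cell. On success, follow the proposal. On failure, read the cell, add the stored set to $S_\tau$, and take the output not proposed there.
\item On reaching output $j_\tau$, climb the tree from leaf $j_\tau$ with value $S_\tau$ and rate $1$.
\item Refresh the log twice. The source is a \emph{descent} from the root of the tree, which goes right if the right child is full and left otherwise, and returns the set at the leaf it reaches.
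\item Return $j_\tau$.
\end{enumerate}

By induction on depth, each wire carries at most one operation. In particular, the values $j_\tau$ are distinct.

\begin{lemma}\label{lem:wire}
Whenever $\tau$ is on wire $w$, we have $\phi_w(K_\tau)=0$ and $\phi_w(S_\tau)=1$. Consequently, $|K_\tau|<j_\tau\le|S_\tau|$ at the output.
\end{lemma}

\begin{proof}
This holds at the input, since $\tau\notin K_\tau$. Suppose that $\tau$ arrives at a comparator on wire $a$ and wins the CAS. Both claims follow directly from its proposal rule.

Suppose that $\sigma$ arrives on the other wire $b$ and loses. Its enlarged set makes both inputs, and hence both outputs, equal to $1$. If $\sigma$ takes the AND output, this output is $0$ on $K_\sigma$ because $\phi_b(K_\sigma)=0$. If $\sigma$ takes the OR output, then $\tau$ proposed AND, so $\phi_b(K_\tau)=1$ while $\phi_b(K_\sigma)=0$. The two sets lie in a chain, which forces $K_\sigma\subseteq K_\tau$. Thus $\phi_a(K_\sigma)\le\phi_a(K_\tau)=0$, and the OR output is $0$ on $K_\sigma$.
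\end{proof}

\paragraph{Linearizability.}
Every full internal node of the tree has a full child, so every descent reaches a full leaf. A descent that begins after the climb of $\tau$ reaches a leaf $j\ge j_\tau$, whose set has at least $j$ members by Lemma~\ref{lem:wire}. By~\eqref{eq:refresh}, the log holds a set of size at least $j_\tau$ when $\tau$ returns. Any operation $\sigma$ invoked later thus has $j_\sigma>|K_\sigma|\ge j_\tau$.

Now let all pending operations finish, and suppose there are $m$ operations in total. The sets contain only invoked operations, so $j_\tau\le m$ for all $\tau$. The outputs are therefore a permutation of $1,\dots,m$ consistent with real time, as required.

\paragraph{Cost.}
Every operation takes $O(\log M)$ steps, and is stalled at most once at each comparator. Its other accesses lie in a constant number of sets from the following fixed family: the search paths of the log, its single cells, and the root-to-leaf paths of the tree together with their siblings. This family has $M^{O(1)}$ sets, each of size $O(\log M)$.

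Since we let all operations finish, every pending CAS is eventually executed. An operation therefore suffers at most $Y_U$ stalls on a set $U$. By Lemma~\ref{lem:climb} and Jensen's inequality,
\[
\E\bigl[\max_UY_U\bigr]\le\log_{5/4}\sum_U5^{|U|}=O(\log M).
\]
This proves part~(i).

\subsection{Exact Priority Queues}

We apply the combining tree of~\cite{ADT}. Each process owns a leaf of a balanced binary tree. The leaf is a single-writer cell that lists the operations of that process. Each internal node has a log of lists. A refresh reads the leaf, or searches the log, at each child, and appends the operations missing from the node's list.

An operation appends itself to its leaf and refreshes each ancestor twice, from the bottom up. By~\eqref{eq:refresh} and induction, it then appears in the list at the root. That list only grows at its end, and each operation enters it between its invocation and its response. The list is therefore a linearization, from which the operation computes its response.

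Each operation performs $O(\log p)$ searches and one-cell climbs. The bound above, applied to the search paths and cells of all the logs, gives expected maximum cost $O(\log p\log M)$. This proves part~(ii). \hfill$\Box$

\end{document}
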